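\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Galois relations and unipotent matrices]{Galois relations in the
third degree and unipotent matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S/R$ be a minimal presentation of the maximal pro-$p$ Galois group
of a field containing a primitive $p$-th root of unity. Karagueuzian,
Labute and Min\'a\v{c} deduced from the Bloch-Kato conjecture that
$R^{(3,S)}=R\cap S^{(4)}$. We give a short proof, for all primes and all
ranks. It replaces their comparison of spectral sequences by one cochain
identity and unipotent matrices of sizes three and four.
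\end{abstract}

\maketitle

\parskip=6pt plus 2pt minus 2pt

\section{Introduction}\label{S1}

Throughout, $p$ is a prime and $F$ is a field with a chosen primitive
$p$-th root of unity. Cohomology has coefficients in $\F_p$, and $H^*(F)$
is the cohomology of the absolute Galois group of $F$. Kummer theory
identifies $F^*/F^{*p}$ with $H^1(F)$, and we write $(a)$ for the class
of $a\in F^*$. Milnor's ring $k_*F$ is the tensor algebra of this space
modulo the two-sided ideal generated by the tensors $(a)\otimes(1-a)$,
$a\ne0,1$ (see \cite{Mi}). The cup product induces maps
$h_n\colon k_nF\to H^n(F)$. The Bloch-Kato conjecture, now a theorem,
states that every $h_n$ is bijective. It is due to Merkurjev and Suslin
\cite{MeS} for $n=2$, and to Rost and Voevodsky, with a contribution of
Weibel, in general \cite{V1,V2}.

Write $G=G_F(p)=\Gal(F(p)/F)$, where $F(p)$ is the maximal $p$-extension
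of $F$. Take a minimal presentation $G=S/R$, with $S$ a free
pro-$p$-group of finite or infinite rank. Define
\begin{align*}
S^{(1)}&=S, & S^{(n+1)}&=(S^{(n)})^p[S^{(n)},S],\\
R^{(1,S)}&=R, & R^{(n+1,S)}&=(R^{(n,S)})^p[R^{(n,S)},S].
\end{align*}
Minimality means that $R\subset S^{(2)}$, and induction then gives
$R^{(n,S)}\subset R\cap S^{(n+1)}$. Equality for $n=2$ goes back to
W\"urfel \cite{W} under an extra hypothesis, to Min\'a\v{c} and Spira
\cite{MiS} for $p=2$, and to Chebolu, Efrat and Min\'a\v{c} \cite{CEM} in
general. The next case is the main theorem of Karagueuzian, Labute and
Min\'a\v{c}.

\begin{theorem}[{\cite[Theorem 1.1]{KLM}}]\label{T1}
For every field $F$ as above and every minimal presentation
$G_F(p)=S/R$, we have $R^{(3,S)}=R\cap S^{(4)}$.
\end{theorem}

The proof in \cite{KLM} is the only earlier one known to us. (For related
work, see \cite{N} on the quotient $G/G^{(3)}$ and
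\cite[Theorem F]{MPQT} on the graded group algebra.) That proof uses the
case $n=2$ to reduce the theorem to the surjectivity of
$H^2(S/S^{(3)})\to H^2(S/R^{(2,S)})$. It then compares the spectral
sequences of two central extensions at all three positions of total
degree two. This involves the cohomology of elementary abelian groups,
Bocksteins, a differential $d_3$, and a second presentation of $k_nF$.

We need none of these steps. We show directly that every character of
the abelian group $R/R^{(3,S)}$ is a sum of corner entries of
homomorphisms from $S$ to the unipotent matrix groups $U_3(\Z/p^2)$ and
$U_4(\F_p)$. Such homomorphisms kill $S^{(4)}$, and the theorem follows.

Our arithmetic input is that of \cite{KLM}: the surjectivity of $h_2$ and
the injectivity of $h_3$. From that paper we also take the idea of
reading the latter as a description of the kernel of
$H^2(G)\otimes H^1(G)\to H^3(G)$. The link between unipotent matrices and
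products in cohomology is due to Dwyer \cite{D}. Unipotent matrices over
the rings $\Z/p^k$ were used to study the series $S^{(n)}$ of a free
group by Min\'a\v{c} and T\^an \cite{MT} and by Efrat \cite{E1,E2}. Here
we apply them to the series $R^{(n,S)}$.

Section~\ref{S2} records the input and recalls the transgression.
Section~\ref{S3} contains the proof.

\section{Preliminaries}\label{S2}

All subgroups are closed, all maps are continuous, and
$[x,y]=x^{-1}y^{-1}xy$. Since $R\subset S^{(2)}$, every homomorphism
$S\to\F_p$ kills $R$, so $H^1(G)=\Hom(S,\F_p)$. The field enters only
through the following form of the Bloch-Kato conjecture.

\begin{lemma}\label{BK}
\textup{(1)} Every element of $H^2(G)$ is a sum of products
$\alpha\cup\beta$ with $\alpha,\beta\in H^1(G)$.

\textup{(2)} Every element of the kernel of
$\cup\colon H^2(G)\otimes H^1(G)\to H^3(G)$ is a sum of tensors
$(\alpha\cup\beta)\otimes\gamma$ with $\alpha,\beta,\gamma\in H^1(G)$ and
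$\beta\cup\gamma=0$.
\end{lemma}

\begin{proof}
As $H^1(F(p))=0$, the inflation $H^n(G)\to H^n(F)$ is bijective for
$n=1$ and injective for $n=2$. Hence $(a)\cup(1-a)=0$ in $H^2(G)$, and
the surjectivity of $h_2$ gives (1). By (1), an element of the kernel in
(2) is the image of some $t\in H^1(G)^{\otimes3}$. Since $h_3$ is
injective, $t$ is a sum of tensors $(a)\otimes(1-a)\otimes(b)$ and
$(b)\otimes(a)\otimes(1-a)$. Those of the first kind map to zero in
$H^2(G)\otimes H^1(G)$. Those of the second kind map to tensors of the
required form.
\end{proof}

We regard cochains on $G$ as the cochains on $S$ that depend only on the
classes of their arguments modulo $R$. For $f,g\colon S\to\F_p$ we have
\[
df(x,y)=f(x)+f(y)-f(xy),\qquad (f\cup g)(x,y)=f(x)g(y).
\]
Let $\chi\colon R\to\F_p$ be a homomorphism. Call $f\colon S\to\F_p$ a
\emph{lift} of $\chi$ if $f(xr)=f(x)+\chi(r)$ for all $x\in S$ and
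$r\in R$. Lifts exist: take a continuous set-theoretic section
$\sigma\colon G\to S$ \cite[I, \S1.2]{Se} and put
$f(\sigma(z)r)=\chi(r)$. Two lifts differ by a cochain on $G$. From
$xr\cdot yr'=xy\cdot r[r,y]r'$ we get, for any lift $f$ of $\chi$,
\begin{equation}\label{key}
df(xr,yr')=df(x,y)-\chi([r,y])\qquad(x,y\in S,\ r,r'\in R).
\end{equation}

Let $H^1(R)^S=\Hom(R/R^{(2,S)},\F_p)$ be the space of those $\chi$ that
kill $[R,S]$. By \eqref{key}, $\chi$ lies in this space exactly when $df$
is a cochain on $G$. We obtain a linear map
\[
\tau\colon H^1(R)^S\to H^2(G),\qquad \tau(\chi)=-[df],
\]
which is the usual transgression up to sign. \emph{It is injective.}
Indeed, if $df=dh$ for a cochain $h$ on $G$, then the lift $f-h$ of
$\chi$ is a homomorphism $S\to\F_p$. It therefore kills $R$, and
$\chi=0$.

Finally, $R^{(2,S)}/R^{(3,S)}$ is central in $S/R^{(3,S)}$ and is killed
by $p$. So the commutator induces a bilinear map
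\begin{equation}\label{bil}
R/R^{(2,S)}\times S/S^{(2)}\to R^{(2,S)}/R^{(3,S)}.
\end{equation}
As $R\subset S^{(2)}$, it follows that $R/R^{(3,S)}$ is abelian. Its
exponent divides $p^2$.

\section{The proof of Theorem~\ref{T1}}\label{S3}

Let $U_n(A)$ be the group of upper triangular $n\times n$ matrices over
$A$ with diagonal entries $1$. In this section $U$ is either
$U_3(\Z/p^2)$ or $U_4(\F_p)$, and a bar denotes reduction modulo $p$. The
entries $\rho_{ij}$, $i<j$, of a homomorphism $\rho\colon S\to U$ satisfy
\begin{equation}\label{mult}
\rho_{ij}(xy)=\rho_{ij}(x)+\rho_{ij}(y)
+\sum_{i<k<j}\rho_{ik}(x)\rho_{kj}(y).
\end{equation}
In particular $\bar\rho_{i,i+1}\in H^1(G)$. \emph{These characters can be
prescribed arbitrarily}, because $S$ is free and the superdiagonal maps
the finite $p$-group $U$ onto $\F_p^{\,n-1}$.

\begin{lemma}\label{L1}
Let $\rho\colon S\to U$ be a homomorphism. Then
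\begin{enumerate}
\item $\rho(S^{(4)})=1$;
\item each $\rho_{ij}|_R$, $i<j$, is a homomorphism;
\item $\bar\rho_{i,i+2}|_R\in H^1(R)^S$, and
$\tau(\bar\rho_{i,i+2}|_R)=\bar\rho_{i,i+1}\cup\bar\rho_{i+1,i+2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) In the ring of upper triangular matrices, let $N$ be the ideal of
matrices with zero diagonal, and let $J=(p)+N$. Either $p^2=0$ and
$N^3=0$, or $p=0$ and $N^4=0$. In both cases $J^4=0$. If $a\in J^m$ with
$m\ge1$, and $b\in J$, then $(1+a)^p$ and $[1+a,1+b]$ lie in $1+J^{m+1}$.
Hence $\rho(S^{(m)})\subset1+J^m$ for all $m$.

(2) On $R$ the superdiagonal entries are divisible by $p$. In each
product in \eqref{mult}, both factors are superdiagonal if
$U=U_3(\Z/p^2)$, and at least one is if $U=U_4(\F_p)$. So these products
vanish for $x,y\in R$.

(3) For $f=\bar\rho_{i,i+2}$, formula \eqref{mult} reads
$df=-\bar\rho_{i,i+1}\cup\bar\rho_{i+1,i+2}$. This vanishes on
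$S\times R$, so $f$ is a lift of $f|_R$. As $df$ is a cochain on $G$,
both claims follow.
\end{proof}

\begin{lemma}\label{L2}
Every $\psi\in H^1(R)^S$ is a finite sum of maps $\bar\rho_{13}|_R$,
for homomorphisms $\rho\colon S\to U_3(\Z/p^2)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{BK}(1), we have
$\tau(\psi)=\sum_\rho\bar\rho_{12}\cup\bar\rho_{23}$ for some finite
family of such $\rho$. Now apply Lemma~\ref{L1}(3) and the injectivity
of $\tau$.
\end{proof}

The next lemma is the main step. The cochain $e$ in its proof takes the
place of the differential $d_2^{1,1}$ in \cite{KLM}.

\begin{lemma}\label{L3}
Let $\chi\colon R\to\F_p$ be a homomorphism that kills $R^{(3,S)}$. Then
there is a finite family of homomorphisms $\rho\colon S\to U_4(\F_p)$
such that $\chi-\sum_\rho\rho_{14}|_R\in H^1(R)^S$.
\end{lemma}

\begin{proof}
The composite of \eqref{bil} with $\chi$ is a continuous bilinear form,
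so it factors through finite quotients of the two spaces. Hence there are
finitely many $\psi_i\in H^1(R)^S$ and $\gamma_i\in H^1(G)$ with
\begin{equation}\label{form}
\chi([r,s])=\sum_i\psi_i(r)\gamma_i(s)\qquad(r\in R,\ s\in S).
\end{equation}
Choose lifts $f$ of $\chi$ and $f_i$ of $\psi_i$, and put
$e=df+\sum_i f_i\cup\gamma_i$. By \eqref{key} and \eqref{form},
\[
e(xr,yr')-e(x,y)=-\chi([r,y])+\sum_i\psi_i(r)\gamma_i(y)=0.
\]
Thus $e$ is a cochain on $G$. Since $de=\sum_i df_i\cup\gamma_i$, we get
$\sum_i\tau(\psi_i)\cup\gamma_i=0$ in $H^3(G)$.

By Lemma~\ref{BK}(2), there is therefore a finite family of
homomorphisms $\rho\colon S\to U_4(\F_p)$, each with
$\rho_{23}\cup\rho_{34}=0$ in $H^2(G)$, such that
\[
\sum_i\tau(\psi_i)\otimes\gamma_i
=\sum_\rho(\rho_{12}\cup\rho_{23})\otimes\rho_{34}.
\]
By Lemma~\ref{L1}(3) and the injectivity of $\tau$, and hence of
$\tau\otimes1$, these conditions say that
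\begin{equation}\label{match}
\rho_{24}|_R=0\quad\text{for each }\rho,\qquad
\sum_i\psi_i\otimes\gamma_i=\sum_\rho\rho_{13}|_R\otimes\rho_{34}.
\end{equation}
So $\rho(r)=1+\rho_{13}(r)E_{13}+\rho_{14}(r)E_{14}$ for $r\in R$, where
the $E_{ij}$ are the matrix units. Conjugating by $\rho(s)$ gives
\[
\rho(s^{-1}rs)=\rho(r)+\rho_{13}(r)\rho_{34}(s)E_{14},
\]
and therefore $\rho_{14}([r,s])=\rho_{13}(r)\rho_{34}(s)$. By
\eqref{form} and \eqref{match}, the homomorphism
$\chi-\sum_\rho\rho_{14}|_R$ kills every $[r,s]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
We know that $R^{(3,S)}\subset R\cap S^{(4)}$. For the converse, let
$x\in R\cap S^{(4)}$. The profinite group $R/R^{(3,S)}$ is abelian of
exponent dividing $p^2$, so its homomorphisms to $\Z/p^2$ separate
points. It is thus enough to show that $\varphi(x)=0$ for every
homomorphism $\varphi\colon R\to\Z/p^2$ that kills $R^{(3,S)}$. By
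Lemma~\ref{L1}(1) and (2), all the matrix entries used below are
homomorphisms on $R$ that kill both $x$ and $R^{(3,S)}$.

Since $p\varphi$ kills $R^{(2,S)}$, we have $\bar\varphi\in H^1(R)^S$. By
Lemma~\ref{L2}, we can subtract from $\varphi$ a sum of entries
$\rho_{13}|_R$ so that the difference $\chi$ takes values in
$p\Z/p^2\Z\cong\F_p$. Then $\chi$ kills $R^{(3,S)}$ and
$\chi(x)=\varphi(x)$. View $\chi$ as a map to $\F_p$. By Lemma~\ref{L3}
and then Lemma~\ref{L2}, it is a sum of entries $\rho_{14}|_R$ and
$\bar\rho_{13}|_R$. Hence $\chi(x)=0$.
\end{proof}

We used only that $x\in R$ is killed by all homomorphisms from $S$ to
$U_3(\Z/p^2)$ and to $U_4(\F_p)$. So the proof also shows that this
property characterizes the elements of $R^{(3,S)}$.

\end{document}
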